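\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}{Remark}[section]
\newtheorem{ques}{Question}[section]
\numberwithin{equation}{section}
\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\rank}{rank}
\begin{document}
\title{Hilbertian operator spaces defined by pairs of symmetric normed ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ohta attached a Hilbertian matrix cross normed space $H(\Phi,\Psi)$ to each pair $\Phi\geq\Psi$ of symmetric norming functions, and proved that $H(\Phi,\Phi)$ is an operator space only for the Schatten norms. For every pair we compute, within a factor of two, the distance from $H(\Phi,\Psi)$ to the class of operator spaces. It is finite exactly when $\Phi$ has a lower and $\Psi$ an upper $p$-estimate for some $p$. This answers both of Ohta's questions in the negative. We show that his theorem remains true when $\Phi$ and $\Psi$ agree only on projections. Finally, $H(\Phi,\Psi)$ is an operator space whenever $\Phi$ is $p$-concave and $\Psi$ is $p$-convex, which covers all pairs of Schatten norms, and the converse of this is false.
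\end{abstract}

\maketitle

\section{Introduction}

Ruan's theorem \cite{R} singles out the operator spaces among matrix normed spaces by two axioms, one on multiplication by scalar matrices and one on direct sums. When the matrix norms are given by a variational formula, the difficulty usually lies in the second axiom. A basic formula of this kind is due to Pisier \cite[Theorem 8.4]{P2}. It describes the complex interpolation spaces between the row and column Hilbert spaces by the norm of $y\mapsto\sum T_iyT_i^*$ on a Schatten class.

Ohta \cite{O} replaced the Schatten norm $\Phi_p$ by two symmetric norming (s.n.) functions $\Phi\geq\Psi$. His space $H(\Phi,\Psi)$ is a separable Hilbert space $H$ with the matrix norms
\[
\Big\|\sum\xi_i\otimes T_i\Big\|_{\Phi,\Psi}^2=\sup_{y\neq0}\frac{\|\sum T_iyT_i^*\|_\Psi}{\|y\|_\Phi},
\]
where $(\xi_i)$ is orthonormal. His main theorem is that $H(\Phi,\Phi)$ is an operator space exactly when $\Phi$ is a Schatten norm. For $\Phi\neq\Psi$ he obtained operator spaces when $\Phi=\Phi_1$, when $\Psi=\Phi_\infty$, and when $\Phi$ is 2-concave and $\Psi$ is 2-convex (Q$^*$- and Q-norms). He also found the necessary condition
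\begin{equation}\label{tensor}
\frac{\|x\otimes y\|_\Psi}{\|x\|_\Psi}\leq\frac{\|z\otimes y\|_\Phi}{\|z\|_\Phi}\qquad(x,z\neq0).
\end{equation}
He asked whether \eqref{tensor} is sufficient, and whether a stabilized version $H^\sharp(\Phi,\Psi)$ is always an operator space.

Some other cases occur in different language. Pisier \cite{P3} identified the norms coming from certain pairs of Lorentz ideals, in particular $(S_{p,1},S_{p,\infty})$, with real interpolation norms up to constants. For Schatten norms, the direct sum axiom implies that the $p\to q$ norm of a completely positive map is unchanged on tensoring with the identity. This stability is known for $p=1$ \cite{AHW}, for $p=q$ \cite{DJKR}, and for $p\leq2\leq q$ \cite{W}. King \cite{K} points out how little is known about such questions outside the last range.

In section \ref{dist} we treat arbitrary pairs. Let $\Delta$ be the completely bounded distance from $H(\Phi,\Psi)$ to the class of operator spaces, and let $D$ be Cwikel's relative decomposability constant of the sequence norms $\Phi$ and $\Psi$. We prove
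\[
D\leq\Delta^2\leq4D .
\]
Consequently $H(\Phi,\Psi)$ is completely isomorphic to an operator space if and only if, for some $p$, $\Phi$ has a lower $p$-estimate and $\Psi$ has an upper $p$-estimate. We then give one pair for which both of Ohta's questions have a negative answer, even up to complete isomorphism.

In section \ref{rigid} we strengthen Ohta's theorem. If $H(\Phi,\Psi)$ is an operator space and $\|P\|_\Phi\leq C\|P\|_\Psi$ for all finite rank projections $P$, then
\[
\Psi\leq\Phi_p\leq\Phi\leq C\Psi
\]
for some $p$, with the same constant $C$. The case $C=1$ gives Ohta's conclusion without the hypothesis $\Phi=\Psi$. The result also shows that $D=1$ does not imply $\Delta=1$.

In section \ref{convex} we show that $\Delta=1$ whenever $\Phi$ is $p$-concave and $\Psi$ is $p$-convex for some $p$. This contains all the sufficient conditions of \cite{O} listed above, and gives the stability of $p\to q$ norms for all $p\leq q$. It is natural to expect the converse, but we construct a counterexample. Thus the classification is complete up to complete isomorphism. For $\Delta=1$ the two natural candidate criteria both fail, and we do not obtain a characterization for general pairs.

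\section{Preliminaries}

We refer to \cite{Ba} for matrix inequalities and to \cite{LT} for Banach lattices. Statements in \cite{O} are numbered as in its arXiv version.

An s.n.\ function $\Phi$ is a norm on finitely supported real sequences that is invariant under permutations and changes of sign, with $\Phi(1,0,\ldots)=1$. Its dual norm is $\Phi^*$, and $\Phi_p$ is the $\ell_p$-norm. We write $p'$ for the conjugate exponent, $1_n$ for the vector of $n$ ones, $1_A$ for the indicator of a set, and $u\oplus v$ for concatenation. For a matrix $x$ with singular value sequence $s(x)$ we put $\|x\|_\Phi=\Phi(s(x))$. We shall use Ky Fan's theorem that $s(\sum y_r)$ is majorized by $\sum s(y_r)$ for positive matrices $y_r$.

We say that $\Phi$ has a \emph{lower $p$-estimate}, or $\Psi$ an \emph{upper $p$-estimate}, with constant $c$ if, respectively,
\[
\Big(\sum\Phi(v_k)^p\Big)^{1/p}\leq c\,\Phi\Big(\bigoplus v_k\Big),\qquad
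\Psi\Big(\bigoplus u_k\Big)\leq c\Big(\sum\Psi(u_k)^p\Big)^{1/p}
\]
for all finite families. We call $\Psi$ \emph{$p$-convex} if $\Psi((\sum|u_k|^p)^{1/p})\leq(\sum\Psi(u_k)^p)^{1/p}$, and \emph{$p$-concave} if the reverse inequality holds. In these two notions the constant is always one. If $\Psi$ is $p$-convex, then $\Psi^*$ is $p'$-concave and $\Psi$ is $r$-convex for $r\leq p$ \cite[Section 1.d]{LT}.

Fix $\Phi\geq\Psi$. Following \cite{Cw}, let $D\in[1,\infty]$ be the least constant such that
\[
\Psi(u_k)\leq\Phi(v_k)\ \text{ for all }k\quad\Longrightarrow\quad\Psi\Big(\bigoplus u_k\Big)\leq D\,\Phi\Big(\bigoplus v_k\Big).
\]
Given $v_k$ and $w_k$, we can choose $u_k$ with $\Psi(u_k)=\Phi(v_k)$ and $\langle w_k,u_k\rangle=\Phi(v_k)\Psi^*(w_k)$. Hence
\begin{equation}\label{dualD}
\sum\Phi(v_k)\Psi^*(w_k)\leq D\,\Phi\Big(\bigoplus v_k\Big)\Psi^*\Big(\bigoplus w_k\Big).
\end{equation}

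For $T=\sum\xi_i\otimes T_i\in H\otimes M_n$ put $\rho_T(y)=\sum T_iyT_i^*$ and $T^*=\sum\xi_i\otimes T_i^*$. We abbreviate $\|T\|_{\Phi,\Psi}$ to $\|T\|$. By \cite[Lemma 3.1 and Proposition 3.2]{O},
\begin{equation}\label{norm}
\|T\|^2=\max\{\tr(z\rho_T(y)):y,z\geq0,\ \|y\|_\Phi,\|z\|_{\Psi^*}\leq1\}=\|T^*\|_{\Psi^*,\Phi^*}^2,
\end{equation}
and $\|aTb\|\leq\|a\|\|T\|\|b\|$ for rectangular scalar matrices $a,b$. Define
\[
\Delta=\sup\{\|T^1\oplus\cdots\oplus T^m\|:m\geq1,\ \|T^k\|\leq1\}.
\]
By Ruan's theorem, $H(\Phi,\Psi)$ is an operator space if and only if $\Delta=1$.

\begin{lem}\label{delta}
$\Delta$ is the infimum of $\|u\|_{cb}\|u^{-1}\|_{cb}$ over all complete isomorphisms $u$ of $H(\Phi,\Psi)$ onto an operator space, with $\inf\emptyset=\infty$.
\end{lem}

\begin{proof}
Clearly $\Delta\leq\|u\|_{cb}\|u^{-1}\|_{cb}$. Suppose $\Delta<\infty$. Let $\|T\|'$ be the infimum of $\|a\|\|b\|$ over all factorizations $T=a(\bigoplus T^k)b$ with $\|T^k\|\leq1$. Then $\|T\|'\leq\|T\|\leq\Delta\|T\|'$. Given two factorizations with $\|a\|=\|b\|$ and $\|a'\|=\|b'\|$, the matrices $a\oplus a'$ and $b\oplus b'$ factor the direct sum, while the row $(a\ a')$ and the column with entries $b,b'$ factor the sum. So the $\|\cdot\|'$ are norms satisfying Ruan's axioms.
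\end{proof}

For a real $n\times n$ matrix $a$, let $\|a\|_{\Phi\to\Psi}$ be its norm from $(\mathbb R^n,\Phi)$ to $(\mathbb R^n,\Psi)$. Fix an orthonormal family $(\xi_{ij})$ in $H$. If $a$ has nonnegative entries, put $T_a=\sum\xi_{ij}\otimes a_{ij}^{1/2}e_{ij}$. The map $\rho_{T_a}$ applies $a$ to the diagonal of its argument and returns a diagonal matrix. Taking the diagonal is contractive for $\|\cdot\|_\Phi$, so
\begin{equation}\label{Ta}
\|T_a\|^2=\|a\|_{\Phi\to\Psi}.
\end{equation}

\section{Distance from $H(\Phi,\Psi)$ to the operator spaces}\label{dist}

Let $T=\bigoplus_{k=1}^mT^k$ act on $K=\bigoplus K_k$, and let $N=\dim K$. For $x\in B(K)$ let $x_k\in B(K_k)$ be its $k$-th diagonal block. Give $\Omega=\{1,\ldots,m\}\times(0,1)$ the product of counting measure and Lebesgue measure. For a projection $P$ on $K$ and $\omega=(k,t)\in\Omega$, let $P(\omega)$ be the spectral projection of $P_k$ for the interval $(t,1]$. Then
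\begin{equation}\label{rank}
\int_\Omega\rank P(\omega)\,d\omega=\sum_k\tr P_k=\rank P.
\end{equation}
The first lemma uses the splitting that underlies Pisier's description of the $K$-functional of rows and columns \cite{P3}.

\begin{lem}\label{split}
For projections $P,Q$ on $K$,
\[
\tr(Q\rho_T(P))\leq2\int_\Omega\tr\big(Q(\omega)\rho_{T^k}(P(\omega))\big)\,d\omega .
\]
\end{lem}

\begin{proof}
The left side is $\sum_i\|QT_iP\|_2^2$. Let $X=\bigoplus X_k$ be one of the $T_i$. Write $X_k=(x_{k,rs})$, using an eigenbasis of $Q_k$ for the rows and one of $P_k$ for the columns, with eigenvalues $q_{k,r}$ and $p_{k,s}$. Let $X'$ keep the entries with $q_{k,r}\leq p_{k,s}$, and let $X''=X-X'$. Both are block diagonal, so
\begin{align*}
\|QXP\|_2^2&\leq2\|QX'\|_2^2+2\|X''P\|_2^2
=2\sum_k\tr\big((X_k')^*Q_kX_k'+X_k''P_k(X_k'')^*\big)\\
&=2\sum_{k,r,s}\min(q_{k,r},p_{k,s})|x_{k,rs}|^2=2\int_\Omega\|Q(\omega)X_kP(\omega)\|_2^2\,d\omega .
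\end{align*}
Now sum over $i$.
\end{proof}

Write a positive $y\in B(K)$ as $y=\sum_{r=1}^N\delta_rP^r$, where $P^1\leq\cdots\leq P^N$ are projections, $\rank P^r=r$, and $\delta_r=s_r(y)-s_{r+1}(y)$. Put $y(\omega)=\sum_r\delta_rP^r(\omega)$. We call a measurable family of sets $A_\omega\subseteq\{1,\ldots,N\}$ a \emph{fractional partition} if $\int_\Omega1_{A_\omega}(r)\,d\omega=1$ for every $r$.

\begin{lem}\label{interlace}
There is a fractional partition $(A_\omega)$ with $\|y(\omega)\|_\Phi\leq\Phi(s(y)1_{A_\omega})$ for all $\omega$.
\end{lem}

\begin{proof}
Let $n_r(\omega)=\rank P^r(\omega)$, with $P^0=0$. The difference $P^r_k-P^{r-1}_k$ is positive and has rank at most one. By interlacing of eigenvalues, $n_r(\omega)-n_{r-1}(\omega)$ is $0$ or $1$. Let $A_\omega=\{r_1<r_2<\cdots\}$ be the set of $r$ for which it is $1$. By \eqref{rank} this is a fractional partition. Ky Fan's theorem gives $\|y(\omega)\|_\Phi\leq\Phi(\sum_r\delta_r1_{n_r(\omega)})$. The $j$-th entry of the vector on the right is $\sum_{r\geq r_j}\delta_r=s_{r_j}(y)$ for $j\leq|A_\omega|$, and the other entries vanish.
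\end{proof}

The extremal argument in the next proof is adapted from Pisier's factorization of $(p,1)$-summing operators \cite{P1}.

\begin{lem}\label{fractional}
For $v,w\in\mathbb R^N_+$ and fractional partitions $(A_\omega)$ and $(B_\omega)$,
\[
\int_\Omega\Phi(v1_{A_\omega})\Psi^*(w1_{B_\omega})\,d\omega\leq2D\,\Phi(v)\Psi^*(w).
\]
\end{lem}

\begin{proof}
Choose pairwise disjoint sets $E_l$ and pairwise disjoint sets $F_l$ that maximize
\[
M=\sum_l\Phi(v1_{E_l})\Psi^*(w1_{F_l}).
\]
By \eqref{dualD}, $M\leq D\Phi(v)\Psi^*(w)$. A positive norming functional of $v1_{E_l}$ gives a positive measure $\mu_l$ on $E_l$ such that $\mu_l(E)\leq\Phi(v1_E)$ for all $E$, with equality for $E=E_l$. Define $\nu_l$ on $F_l$ in the same way from $w$ and $\Psi^*$.

For any sets $A,B$, the pair $(A,B)$ together with the pairs $(E_l\setminus A,F_l\setminus B)$ is an admissible family. By maximality,
\begin{align*}
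\Phi(v1_A)\Psi^*(w1_B)&\leq\sum_l\big(\mu_l(E_l)\nu_l(F_l)-\mu_l(E_l\setminus A)\nu_l(F_l\setminus B)\big)\\
&\leq\sum_l\big(\mu_l(A)\nu_l(F_l)+\mu_l(E_l)\nu_l(B)\big).
\end{align*}
With $A=A_\omega$ and $B=B_\omega$, the last expression has integral $2M$.
\end{proof}

\begin{thm}\label{main}
For all s.n.\ functions $\Phi\geq\Psi$ we have $D\leq\Delta^2\leq4D$.
\end{thm}

\begin{proof}
Let $\Psi(u_k)\leq\Phi(v_k)$. We may assume that $u_k$ and $v_k$ are nonnegative and of equal length, and that $v_k\neq0$. Take $w_k\geq0$ with $\Phi^*(w_k)=1$ and $\langle w_k,v_k\rangle=\Phi(v_k)$. The matrix $a_k=u_kw_k^{\mathsf T}/\Phi(v_k)$ sends $v_k$ to $u_k$, and $\|T_{a_k}\|\leq1$ by \eqref{Ta}. For $T=\bigoplus T_{a_k}$ the map $\rho_T$ sends $\diag(\bigoplus v_k)$ to $\diag(\bigoplus u_k)$. Hence $D\leq\Delta^2$.

Now let $T=\bigoplus T^k$ with $\|T^k\|\leq1$, and let $y,z\geq0$. Expand $y$ and $z$ in nested projections as above, and apply Lemma \ref{split} to each pair of projections. This gives
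\[
\tr(z\rho_T(y))\leq2\int_\Omega\tr\big(z(\omega)\rho_{T^k}(y(\omega))\big)\,d\omega\leq2\int_\Omega\|y(\omega)\|_\Phi\|z(\omega)\|_{\Psi^*}\,d\omega .
\]
By Lemma \ref{interlace}, applied to both $y$ and $z$, and Lemma \ref{fractional}, the right side is at most $4D\|y\|_\Phi\|z\|_{\Psi^*}$.
\end{proof}

The first assertion of the next lemma is a case of the theorem of Cwikel, Nilsson and Schechtman \cite{CNS}; see also \cite{AN}, where functionals like $U$ and $L$ below are studied. We give a proof because we also need the second assertion. Its tensor power argument follows \cite[Theorem 5.2]{O}.

\begin{lem}\label{estimates}
If $D<\infty$, there is $p\in[1,\infty]$ such that $\Phi$ has a lower and $\Psi$ an upper $p$-estimate. If also $\sup_n\Phi(1_n)/\Psi(1_n)<\infty$, both estimates hold with constant $D$.
\end{lem}

\begin{proof}
For a finite nonnegative sequence $t$ put
\[
U(t)=\sup_{\Psi(u_k)=1}\Psi\Big(\bigoplus t_ku_k\Big),\qquad L(t)=\inf_{\Phi(v_k)=1}\Phi\Big(\bigoplus t_kv_k\Big).
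\]
Both are symmetric, monotone, homogeneous, and subadditive under $\oplus$. Moreover $U\leq DL$, $U(s\otimes t)\leq U(s)U(t)$, and $L(s\otimes t)\geq L(s)L(t)$. By Fekete's lemma the limits
\[
\alpha=\lim_n\frac{\log U(1_n)}{\log n},\qquad\beta=\lim_n\frac{\log L(1_n)}{\log n}
\]
exist, $U(1_n)\geq n^\alpha$ and $L(1_n)\leq n^\beta$. Also $0\leq\alpha\leq\beta\leq1$.

If $\alpha<\beta$, choose $\alpha<1/p<\beta$. For nonincreasing $t$ we have $t_n\leq n^{-1/p}\Phi_p(t)$ and $t_nL(1_n)\leq L(t)$. Therefore
\[
U(t)\leq\Phi_p(t)\sum_{j\geq0}2^{-j/p}U(1_{2^j}),\qquad\Phi_p(t)^p\leq L(t)^p\sum_{n\geq1}L(1_n)^{-p}.
\]
Both series converge, which gives the two estimates.

Suppose $\alpha=\beta=1/p$, and let $t$ have $m$ entries. Up to order, $t^{\otimes n}$ is a concatenation of at most $(n+1)^m$ vectors $\lambda_j1_{n_j}$. With $M=\max_j\lambda_jn_j^{1/p}$ we have
\[
M\leq\Phi_p(t)^n\leq(n+1)^mM,\qquad U(t)^n\geq M,\qquad L(t)^n\leq(n+1)^mM .
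\]
Taking $n$-th roots and letting $n\to\infty$ gives $L\leq\Phi_p\leq U$. With $U\leq DL$ this yields both estimates with constant $D$. The additional hypothesis forces this case, since $L(1_n)\leq\Phi(1_n)$ and $\Psi(1_n)\leq U(1_n)$.
\end{proof}

Conversely, estimates with constants $c$ and $c'$ clearly give $D\leq cc'$. Lemma \ref{delta} and Theorem \ref{main} now yield the classification.

\begin{cor}\label{class}
$H(\Phi,\Psi)$ is completely isomorphic to an operator space if and only if, for some $p\in[1,\infty]$, $\Phi$ has a lower $p$-estimate and $\Psi$ has an upper $p$-estimate. In particular, $H(\Phi,\Phi)$ has this property if and only if $\Phi$ is equivalent to a Schatten norm.
\end{cor}

The space $H^\sharp(\Phi,\Psi)$ of \cite{O} has the matrix norms $\|T\otimes I_{\ell_2}\|_{\Phi,\Psi}$, which dominate $\|T\|_{\Phi,\Psi}$. The following example answers \cite[Questions 3.1 and 3.2]{O}.

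\begin{prop}
There is an s.n.\ function $\Psi\leq\Phi_2$ such that $(\Phi_2,\Psi)$ satisfies \eqref{tensor}, but neither $H(\Phi_2,\Psi)$ nor $H^\sharp(\Phi_2,\Psi)$ is completely isomorphic to an operator space.
\end{prop}

\begin{proof}
Let $\Lambda(x)=\sum_jj^{-2/3}x_j^*$, where $x^*$ is the nonincreasing rearrangement of $|x|$. This Lorentz norm satisfies $\Lambda(x\otimes y)\leq\Lambda(x)\Lambda(y)$ \cite[Proposition 5.5]{O}, and $c=\sup_y\Lambda(y)/\Phi_2(y)$ is finite. Put
\[
\Psi(x)=c^{-1}\sup\{\Lambda(x\otimes y):\Phi_2(y)\leq1\}.
\]
This is an s.n.\ function with $c^{-1}\Lambda\leq\Psi\leq\Lambda$ and $\Psi(x\otimes y)\leq\Psi(x)\Phi_2(y)$. The last inequality gives both $\Psi\leq\Phi_2$ and \eqref{tensor}.

Choose $n_k$ with $\Lambda(1_{n_k})\geq2\Lambda(1_{n_1+\cdots+n_{k-1}})$, and let $u_k=1_{n_k}/\Lambda(1_{n_k})$. Then $\Psi(u_k)\leq1$. Pairing the blocks with the weights $j^{-2/3}$ in the given order shows that $\Lambda(u_1\oplus\cdots\oplus u_m)\geq m/2$. Let $a_k$ be the square matrix with first column $u_k$ and zeros elsewhere, and let $T^k=T_{a_k}$. Then $\rho_{T^k\otimes I}(Y)=\diag(u_k)\otimes Y_{11}$, where $Y_{11}$ is the first block of $Y$. So $\|T^k\otimes I\|\leq1$. On the other hand,
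\[
\|T^1\oplus\cdots\oplus T^m\|^2\geq\frac{\Psi(u_1\oplus\cdots\oplus u_m)}{\Phi_2(1_m)}\geq\frac{\sqrt m}{2c}.
\]
Thus direct sums of unit ball elements are unbounded in both spaces.
\end{proof}

\section{Pairs that are equivalent on projections}\label{rigid}

For $n\times n$ matrices $a,b$ with nonnegative entries and $\theta\in[0,\pi/2]^n$, define
\[
(a\#_\theta b)_{ij}=\big(\cos\theta_i\cos\theta_j\sqrt{a_{ij}}+\sin\theta_i\sin\theta_j\sqrt{b_{ij}}\big)^2 .
\]
We call the pair $(\Phi,\Psi)$ \emph{coherent} if, for all such $a,b,\theta$,
\begin{equation}\label{coh}
\|a\#_\theta b\|_{\Phi\to\Psi}\leq\max\{\|a\|_{\Phi\to\Psi},\|b\|_{\Phi\to\Psi}\}.
\end{equation}
The $n\times2n$ matrix $u=(\diag(\cos\theta_i)\ \diag(\sin\theta_i))$ has norm one, and $u(T_a\oplus T_b)u^*=T_{a\#_\theta b}$. By \eqref{Ta}, the pair is coherent whenever $\Delta=1$.

\begin{lem}\label{maxprinciple}
Let $(\Phi,\Psi)$ be coherent. If $\Psi\leq\Phi_p\leq\Phi$ and $\Phi(1_n)=\Psi(1_n)$ for all $n$, then $\Phi=\Psi=\Phi_p$.
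\end{lem}

\begin{proof}
If $p=1$, averaging over permutations gives $\Psi(x)\geq\Phi_1(x)\Psi(1_n)/n=\Phi_1(x)$ on $\mathbb R^n$. If $p=\infty$, then $\Phi(x)\leq\Phi_\infty(x)\Phi(1_n)=\Phi_\infty(x)$. So let $1<p<\infty$, and fix $n\geq2$. Let $\Sigma$ be the simplex of probability vectors in $\mathbb R^n$, and put
\[
G=\{\mu\in\Sigma:\Phi(\mu^{1/p})=\Psi(\mu^{1/p})=1\}.
\]
This set is closed and contains the barycenter. We must show that $G=\Sigma$.

For a real matrix $A$ with nonnegative off-diagonal entries, the function $F_A(\mu)=\langle\mu^{1/p'},A\mu^{1/p}\rangle$ is concave and homogeneous of degree one on $\mathbb R^n_+$. We claim that
\begin{equation}\label{derivative}
\|I+\eta A\|_{\Phi\to\Psi}=1+\eta\max_GF_A+o(\eta)\qquad(\eta\downarrow0).
\end{equation}
If $\mu\in G$, a functional that norms $\mu^{1/p}$ for $\Psi$ also norms it for $\Phi_p$, and so equals $\mu^{1/p'}$. Hence $\Psi^*(\mu^{1/p'})=1$, which gives the lower bound. For the upper bound, take $y_\eta,z_\eta\geq0$ with $\Phi(y_\eta)=\Psi^*(z_\eta)=1$ at which the norm is attained. The norm is then at most $1+\eta\langle z_\eta,Ay_\eta\rangle$. Every limit point $(y,z)$ as $\eta\to0$ satisfies $\langle z,y\rangle=1$, $\Phi_p(y)\leq1$ and $\Phi_{p'}(z)\leq1$. By the equality case of H\"older's inequality, $(y,z)=(\mu^{1/p},\mu^{1/p'})$ with $\mu\in\Sigma$. Since $\Psi(y)\geq\langle z,y\rangle=\Phi(y)$, we have $\mu\in G$. This proves \eqref{derivative}.

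Suppose $G\neq\Sigma$. The interior of $\Sigma$ is connected, so some interior point $\mu_*\in G$ is a limit of points $\sigma\in\Sigma\setminus G$. For such a $\sigma$, let $A_{ij}=\sigma_i^{1/p}\sigma_j^{1/p'}$. By H\"older's inequality $F_A\leq1$ on $\Sigma$, with equality only at $\sigma$. Let $\mu$ maximize $F_A$ on $G$, and put $\lambda=F_A(\mu)<1$. As $\sigma\to\mu_*$ we have $\lambda\geq F_A(\mu_*)\to1$, so $\mu\to\mu_*$ by compactness. We may therefore fix $\sigma$ so that $\mu$ is an interior point.

Let $g=\nabla F_A(\mu)$. Concavity and homogeneity give $F_A\leq\langle g,\cdot\rangle$ and $\langle g,\mu\rangle=\lambda$. Thus $B=A+\diag(\lambda-g_i)$ satisfies $F_B\leq\lambda$ on $\Sigma$. By \eqref{derivative}, both $I+\eta A$ and $I+\eta B$ have norm at most $1+\eta\lambda+o(\eta)$. Direct expansion gives $(I+\eta A)\#_\theta(I+\eta B)=I+\eta A^\theta+O(\eta^2)$, where
\[
A^\theta_{ij}=A_{ij}\cos^2(\theta_i-\theta_j)\quad(i\neq j),\qquad A^\theta_{ii}=A_{ii}+(\lambda-g_i)\sin^2\theta_i .
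\]
By \eqref{coh} and \eqref{derivative}, $F_{A^\theta}(\mu)\leq\lambda$ for all $\theta$. That is,
\[
\sum_i\mu_i(\lambda-g_i)\sin^2\theta_i\leq\sum_{i,j}\mu_i^{1/p'}A_{ij}\mu_j^{1/p}\sin^2(\theta_i-\theta_j).
\]
At $\theta=(\pi/4,\ldots,\pi/4)$ both sides vanish, and the right side has zero gradient. The left side must then have zero gradient as well, so $g_i=\lambda$ for all $i$. But now $1=F_A(\sigma)\leq\langle g,\sigma\rangle=\lambda$, a contradiction.
\end{proof}

\begin{thm}\label{rigidity}
Suppose that $H(\Phi,\Psi)$ is an operator space and $\Phi(1_n)\leq C\Psi(1_n)$ for all $n$. Then there is $p\in[1,\infty]$ with $\Psi\leq\Phi_p\leq\Phi\leq C\Psi$.
\end{thm}

\begin{proof}
Theorem \ref{main} gives $D=1$. By Lemma \ref{estimates}, $\Phi$ has a lower and $\Psi$ an upper $p$-estimate with constant one. In particular $\Psi\leq\Phi_p\leq\Phi$. Put
\[
\Phi^{(N)}(x)=N^{-1/p}\Phi(x\otimes1_N),\qquad\Psi^{(N)}(x)=N^{-1/p}\Psi(x\otimes1_N).
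\]
The estimates show that $\Phi^{(N)}\leq\Phi^{(N')}$ and $\Psi^{(N)}\geq\Psi^{(N')}$ whenever $N$ divides $N'$. So along $N=j!$ the numbers $\Phi^{(N)}(1_1)$ increase to some $c_+$, and the numbers $\Psi^{(N)}(1_1)$ decrease to some $c_-$. The hypothesis gives $1\leq c_+\leq Cc_-\leq C$. We therefore obtain s.n.\ functions
\[
\hat\Phi=c_+^{-1}\lim_j\Phi^{(j!)},\qquad\hat\Psi=c_-^{-1}\lim_j\Psi^{(j!)} .
\]
The estimates also give $\Psi(x\otimes1_N)\leq\Phi_p(x)\Psi(1_N)$ and $\Phi(x\otimes1_N)\geq\Phi_p(x)\Phi(1_N)$. Hence $\hat\Psi\leq\Phi_p\leq\hat\Phi$. Since $j!$ divides $n\cdot j!$, which divides $(j+n)!$, we have $\hat\Phi(1_n)=\hat\Psi(1_n)=n^{1/p}$.

Let $J$ be the $N\times N$ matrix with all entries $1/N$. Averaging over blocks is contractive for $\Phi$, so $\|a\otimes J\|_{\Phi\to\Psi}=\|a\|_{\Phi^{(N)}\to\Psi^{(N)}}$. Moreover
\[
(a\otimes J)\#_{\theta\otimes1_N}(b\otimes J)=(a\#_\theta b)\otimes J .
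\]
Thus \eqref{coh} holds for $(\Phi^{(N)},\Psi^{(N)})$. Pointwise convergence of norms on $\mathbb R^n$ is uniform on bounded sets, so $(\hat\Phi,\hat\Psi)$ is coherent. Lemma \ref{maxprinciple} gives $\hat\Phi=\hat\Psi=\Phi_p$. Finally, $\Phi\leq c_+\Phi_p\leq Cc_-\Phi_p\leq C\Psi$.
\end{proof}

Taking $C=1$, and using \cite[Theorem 8.4]{P2} for the converse, we obtain the following extension of \cite[Corollary 5.3]{O}.

\begin{cor}
Let $\Phi\geq\Psi$ agree on finite rank projections. Then $H(\Phi,\Psi)$ is an operator space if and only if $\Phi=\Psi=\Phi_p$ for some $p$.
\end{cor}

\begin{rem}
For $1<p<\infty$ let $\Psi(x)=\max_nn^{-1/p'}\sum_{j\leq n}x_j^*$ be the weak $\ell_p$-norm. By H\"older's inequality it has an upper $p$-estimate with constant one. So the pair $(\Phi_p,\Psi)$ has $D=1$ and $\Delta\leq2$. The two norms agree on projections but are not equivalent. By Theorem \ref{rigidity}, $\Delta>1$, and this remains so for every pair of s.n.\ functions $\Phi'\geq\Psi'$ equivalent to $\Phi_p$ and $\Psi$.
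\end{rem}

\section{Convex and concave norming functions}\label{convex}

We use Lieb's theorem \cite{L}: for $1<p<\infty$ and any matrix $X$, the function $\tr(Z^{1/p'}XY^{1/p}X^*)$ is jointly concave in $Z,Y\geq0$. For a single Schatten norm, an averaging argument like the one below appears in \cite[Lemma 11.28]{KLW}. The superadditivity we need is that of symmetric anti-norms \cite{BH}.

\begin{thm}\label{sufficient}
If $\Phi$ is $p$-concave and $\Psi$ is $p$-convex for some $p\in[1,\infty]$, then $H(\Phi,\Psi)$ is an operator space.
\end{thm}

\begin{proof}
Let $T=\bigoplus T^k$ with $\|T^k\|\leq1$, and suppose first that $1<p<\infty$. The function $f(v)=\Phi(v^{1/p})^p$ on $\mathbb R^N_+$ is symmetric, homogeneous and superadditive. It is therefore concave and reverses majorization. By Ky Fan's theorem, $Y\mapsto f(s(Y))$ is superadditive on positive matrices. Let $E_k$ be the projection onto $K_k$. Then $Y=\sum Y^{1/2}E_kY^{1/2}$, and the $k$-th term has the same nonzero eigenvalues as the block $Y_k$. Hence
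\begin{equation}\label{anti}
\sum_k\|Y_k^{1/p}\|_\Phi^p\leq\|Y^{1/p}\|_\Phi^p .
\end{equation}
The same holds with $\Psi^*$ and $p'$ in place of $\Phi$ and $p$.

Given $y,z\geq0$, put $Y=y^p$ and $Z=z^{p'}$. The concave function $\tr(Z^{1/p'}\rho_T(Y^{1/p}))$ is unchanged when $Z$ and $Y$ are both conjugated by a unitary $\sum\pm E_k$. Averaging over the signs, we obtain
\[
\tr(z\rho_T(y))\leq\sum_k\tr\big(Z_k^{1/p'}\rho_{T^k}(Y_k^{1/p})\big)\leq\sum_k\|Z_k^{1/p'}\|_{\Psi^*}\|Y_k^{1/p}\|_\Phi\leq\|z\|_{\Psi^*}\|y\|_\Phi .
\]
The last step uses H\"older's inequality and \eqref{anti}.

If $p=1$, then $\Phi=\Phi_1$, and it suffices to consider $y=\eta\eta^*$ for a unit vector $\eta=(\eta_k)$. Let $V$ and $V_k$ be the matrices with columns $T_i\eta$ and $T^k_i\eta_k$. Then $\rho_T(y)=VV^*$ and $V^*V=\sum V_k^*V_k$. So $\|\rho_T(y)\|_\Psi\leq\sum\|V_kV_k^*\|_\Psi\leq\sum\|\eta_k\|^2=1$. The case $p=\infty$ follows from this one by \eqref{norm}.
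\end{proof}

Every completely positive map on $M_n$ has the form $\rho_T$, and $T\otimes I_m$ is a direct sum of copies of $T$. This gives the following corollary.

\begin{cor}
For all $1\leq p\leq q\leq\infty$, the space $H(\Phi_p,\Phi_q)$ is an operator space. Moreover $\|\rho\otimes\mathrm{id}_{M_m}\|_{p\to q}=\|\rho\|_{p\to q}$ for every completely positive map $\rho$ on $M_n$ and every $m$.
\end{cor}

We end by showing that the converse of Theorem \ref{sufficient} fails, even for $\Phi=\Phi_2$.

\begin{thm}\label{counter}
For $\varepsilon>0$ let
\[
\Psi(x)=\max\Big\{x_1^*,\ (1+\varepsilon)\Big(\frac{(x_1^*)^{4/3}+(x_2^*)^{4/3}}2\Big)^{3/4}\Big\}.
\]
If $\varepsilon$ is small enough, then $H(\Phi_2,\Psi)$ is an operator space, although there is no $p$ for which $\Phi_2$ is $p$-concave and $\Psi$ is $p$-convex.
\end{thm}

\begin{proof}
For $1+\varepsilon\leq\sqrt2$, $\Psi$ is an s.n.\ function with $\Psi\leq\Phi_2$. For small $t>0$ we have $\Psi(\sqrt{1+t},\sqrt{1-t})<\Psi(1,1)$, so $\Psi$ is not 2-convex. Since $\Phi_2$ is $p$-concave only for $p\geq2$, no common $p$ exists.

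Put $\gamma=2/(1+\varepsilon)$ and $\tau=\frac12\tr$. For a positive matrix $z$ of rank at most two, put $|z|_4=\tau(z^4)^{1/4}$ and $\nu(z)=\min\{2\tau(z),\gamma|z|_4\}$. By duality,
\begin{equation}\label{twoparts}
\|T\|^2=\max\Big\{\|T\|^2_{\Phi_2,\Phi_\infty},\ \max_z\frac{\|\rho_{T^*}(z)\|_2}{\gamma|z|_4}\Big\},
\end{equation}
where $z$ runs over the nonzero matrices of this kind. Also $\|\rho_{T^*}(z)\|_2\leq\|T\|^2_{\Phi_2,\Phi_\infty}\tr z$.

Suppose that $T=\bigoplus T^k$ has $\|T^k\|\leq1$ and $\kappa=\|T\|^2>1$. Theorem \ref{sufficient} gives $\|T\|_{\Phi_2,\Phi_\infty}\leq1$. So the inner maximum in \eqref{twoparts} equals $\kappa$. Let it be attained at $z=aa^*$, where $a\colon\mathbb C^2\to\bigoplus K_k$ has components $a_k$ and $|z|_4=1$. Put
\[
\zeta_k=a_k^*a_k,\qquad\zeta=\sum_k\zeta_k,\qquad G_k=\big(a_k^*T_i^k(T_j^k)^*a_k\big)_{ij},\qquad G=\sum_kG_k .
\]
The $G_k$ are positive block matrices with $2\times2$ blocks, and we let $M_2$ act blockwise. For $b\in M_2$, let $V$ be the column $(ba_k^*T^k_i)_i$. Then $VV^*=bG_kb^*$ and $V^*V=\rho_{(T^k)^*}(a_kb^*ba_k^*)$. Hence
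\begin{equation}\label{Gk}
\|bG_kb^*\|_2\leq\nu(b\zeta_kb^*).
\end{equation}
In the same way $\|bGb^*\|_2=\|\rho_{T^*}(ab^*ba^*)\|_2$, and in particular $\|G\|_2=\kappa\gamma$.

Let $G_0=G/\|G\|_2$, and let $\Gamma(w)=\tr(G_0wG_0w)$. This is a positive semidefinite quadratic form on Hermitian $2\times2$ matrices, with $\Gamma(I)=1$. For $w\geq0$ we have $\Gamma(w)=\|w^{1/2}G_0w^{1/2}\|_2^2$, and therefore
\begin{equation}\label{Gamma}
\Gamma(w)^{1/2}\leq|w^{1/2}\zeta w^{1/2}|_4,\qquad\Gamma(w)^{1/2}\leq(1+\varepsilon)\tau(\zeta w).
\end{equation}
The first inequality is an equality at $w=I$. Differentiating there, we find that the associated bilinear form satisfies $\Gamma(I,h)=\tau(\zeta^4h)$. So
\[
\Gamma(w)=\tau(\zeta^4w)^2+\Gamma_1(w),\qquad\Gamma_1(w)=\Gamma\big(w-\tau(\zeta^4w)I\big).
\]

We next check that $(\zeta,\Gamma)\to(I,\tau^2)$ as $\varepsilon\to0$, uniformly in $T$ and in the dimensions. The relations $|\zeta|_4=1$ and $(1+\varepsilon)\tau(\zeta)\geq1$ force $\zeta\to I$. For Hermitian $h$ with $\|h\|\leq1$, \eqref{Gamma} then gives
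\[
0\leq\Gamma_1(h)=\Gamma_1(I+h)\leq(1+\varepsilon)^2\tau(\zeta(I+h))^2-\tau(\zeta^4(I+h))^2\longrightarrow0 .
\]

We claim that the following holds for small $\varepsilon$. If $Z\in M_2$ is positive, $\tau(\zeta^3Z)=1$, $h=Z-\zeta$ and $w=I+\frac45h$, then
\begin{equation}\label{claim}
\nu(w^{-1/2}Zw^{-1/2})\,\Gamma(w)^{1/2}\leq\gamma .
\end{equation}
Note that $\tau(\zeta^3h)=0$, that $Z$ stays bounded, and that $w\geq I/10$ for small $\varepsilon$.

For $h$ near $0$ we use $\nu\leq\gamma|\cdot|_4$. The function
\[
f(h)=\tau\big((w^{-1}(\zeta+h))^4\big)^{1/4}\,\Gamma(w)^{1/2}
\]
is smooth in $(h,\zeta,\Gamma)$ near $(0,I,\tau^2)$. We have $f(0)=1$, and the derivative of $f$ at $0$ is
\[
h\longmapsto\tau(\zeta^3h)-\tfrac45\tau(\zeta^4h)+\tfrac45\Gamma(I,h)=\tau(\zeta^3h).
\]
If $(\zeta,\Gamma)=(I,\tau^2)$ and $h$ has eigenvalues $\pm t$, then
\[
f(h)=\Big(\frac12\Big(\frac{1+t}{1+4t/5}\Big)^4+\frac12\Big(\frac{1-t}{1-4t/5}\Big)^4\Big)^{1/4}=1-\frac{t^2}{10}+O(t^4).
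\]
By continuity of the Hessian there is $\delta>0$ such that, for all small $\varepsilon$, $f$ is concave on the set $\{\|h\|\leq\delta,\ \tau(\zeta^3h)=0\}$. Thus $f\leq1$ on this set, which gives \eqref{claim} when $\|h\|\leq\delta$.

For $\|h\|\geq\delta$ we use $\nu\leq\gamma(1+\varepsilon)\tau$. As $\varepsilon\to0$, every limit point of the quantity $(1+\varepsilon)\tau(w^{-1}Z)\Gamma(w)^{1/2}$ has the form
\[
\frac12\Big(\frac{1+t}{1+4t/5}+\frac{1-t}{1-4t/5}\Big)=\frac{1-4t^2/5}{1-16t^2/25}<1,\qquad\delta\leq t\leq1 .
\]
By compactness the quantity is less than $1$ for all small $\varepsilon$. This proves \eqref{claim}.

For each $k$ with $\zeta_k\neq0$, apply \eqref{claim} to $Z=\zeta_k/\tau(\zeta^3\zeta_k)$. The Schwarz inequality and \eqref{Gk} give
\[
\tr(G_kG_0)\leq\|w^{-1/2}G_kw^{-1/2}\|_2\,\|w^{1/2}G_0w^{1/2}\|_2\leq\gamma\,\tau(\zeta^3\zeta_k).
\]
If $\zeta_k=0$, then $G_k=0$. Summing over $k$ gives $\kappa\gamma=\tr(GG_0)\leq\gamma\tau(\zeta^4)=\gamma$, contrary to $\kappa>1$.
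\end{proof}

\begin{ques}
Suppose that $H(\Phi,\Psi)$ is an operator space. Is there a $p$ such that $\Phi$ is equivalent to a $p$-concave and $\Psi$ to a $p$-convex s.n.\ function? Theorem \ref{rigidity} gives a positive answer when $\Phi$ and $\Psi$ are equivalent on projections.
\end{ques}

\begin{thebibliography}{99}
\bibitem{AHW} G. G. Amosov, A. S. Holevo and R. F. Werner, \emph{On some additivity problems in quantum information theory}, Probl. Inf. Transm. \textbf{36} (2000), 305--313.
\bibitem{AN} S. V. Astashkin and P. G. Nilsson, \emph{$S$-decomposable Banach lattices, optimal sequence spaces and interpolation}, arXiv:2308.00112.
\bibitem{Ba} R. Bhatia, \emph{Matrix Analysis}, Springer, 1997.
\bibitem{BH} J.-C. Bourin and F. Hiai, \emph{Norm and anti-norm inequalities for positive semi-definite matrices}, Internat. J. Math. \textbf{22} (2011), 1121--1138.
\bibitem{Cw} M. Cwikel, \emph{$K$-divisibility of the $K$-functional and Calder\'on couples}, Ark. Mat. \textbf{22} (1984), 39--62.
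\bibitem{CNS} M. Cwikel, P. G. Nilsson and G. Schechtman, \emph{Interpolation of weighted Banach lattices. A characterization of relatively decomposable Banach lattices}, Mem. Amer. Math. Soc. \textbf{165} (2003), no. 787.
\bibitem{DJKR} I. Devetak, M. Junge, C. King and M. B. Ruskai, \emph{Multiplicativity of completely bounded $p$-norms implies a new additivity result}, Comm. Math. Phys. \textbf{266} (2006), 37--63.
\bibitem{KLW} S. Khatri, L. Lami and M. M. Wilde, \emph{Principles of Quantum Communication Theory: A Modern Approach}, arXiv:2011.04672.
\bibitem{K} C. King, \emph{Potential output purity of completely positive maps}, arXiv:1709.07426.
\bibitem{L} E. H. Lieb, \emph{Convex trace functions and the Wigner--Yanase--Dyson conjecture}, Adv. Math. \textbf{11} (1973), 267--288.
\bibitem{LT} J. Lindenstrauss and L. Tzafriri, \emph{Classical Banach Spaces II}, Springer, 1979.
\bibitem{O} T. Ohta, \emph{Hilbertian matrix cross normed spaces arising from normed ideals}, Illinois J. Math. \textbf{53} (2009), 1--24.
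\bibitem{P1} G. Pisier, \emph{Factorization of operators through $L_{p\infty}$ or $L_{p1}$ and non-commutative generalizations}, Math. Ann. \textbf{276} (1986), 105--136.
\bibitem{P2} G. Pisier, \emph{The operator Hilbert space $OH$, complex interpolation and tensor norms}, Mem. Amer. Math. Soc. \textbf{122} (1996), no. 585.
\bibitem{P3} G. Pisier, \emph{Real interpolation between row and column spaces}, arXiv:1109.1860.
\bibitem{R} Z.-J. Ruan, \emph{Subspaces of $C^*$-algebras}, J. Funct. Anal. \textbf{76} (1988), 217--230.
\bibitem{W} J. Watrous, \emph{Notes on super-operator norms induced by Schatten norms}, Quantum Inf. Comput. \textbf{5} (2005), 58--68.
\end{thebibliography}

\end{document}
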